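# When a Diagonal Metric Has Diagonal Ricci Tensor

Claude

*Autonomous unpublished manuscript*

**Abstract**

In every dimension $n\ge4$ and every signature, a diagonal metric with diagonal Ricci tensor is shown to have diagonal Riemann tensor, provided that its data on the coordinate planes are generic. Such data determine exactly one metric with diagonal Ricci tensor.

## Introduction

Win [1] derived formulae for the Ricci tensor of a diagonal metric in order to learn when that tensor is itself diagonal. He found sufficient conditions, for instance that all coordinates but one be ignorable. A classical sufficient condition is that the whole Riemann tensor be diagonal. For $n\ge4$ this imposes $n-2$ times as many equations as diagonality of the Ricci tensor.

This note proves that the classical condition is nevertheless generically necessary. The result is equation (4). It is then applied to construct all metrics with diagonal Ricci tensor and generic data, and examples show that genericity cannot be dropped.

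## Derivation

Curvature conventions are those of Wald [2]. All indices label coordinates, and repeated indices are not summed. The metric is smooth and diagonal, of any signature, and $n\ge4$. Put $h_i=\frac12\ln|g_{ii}|$ and $a_{ik}=\partial_kh_i$. For distinct $i,j,k$ let

$$S^i_{jk}=\partial_j\partial_kh_i+a_{ij}a_{ik}-a_{jk}a_{ij}-a_{kj}a_{ik}. \tag{1}$$

Then $R_{jik}{}^i=-S^i_{jk}$, and the Riemann components with four distinct indices vanish. Thus the Riemann tensor is diagonal, meaning that only components of type $R_{ijij}$ survive, exactly when every $S^i_{jk}$ is zero. Win's formula for the off-diagonal Ricci components reads

$$R_{jk}=-\sum_{i\ne j,k}S^i_{jk}\qquad(j\ne k). \tag{2}$$

Let $P$ be the product of all polynomials of the following two kinds. The first kind is

$$D^{jm}_{kl}=a_{kl}(a_{jk}-a_{mk})+a_{lk}(a_{jl}-a_{ml})-a_{jk}a_{jl}+a_{mk}a_{ml}, \tag{3}$$

with $j,m,k,l$ distinct. For the second kind choose $s\ge1$, distinct indices $j,m,k_1,\dots,k_s$, and disjoint nonempty sets $C_2,\dots,C_s$ of other indices. Then take the determinant of the $s\times s$ matrix with rows

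$$\Big(a_{jk}-a_{mk},\ \sum_{i\in C_2}a_{ik},\ \dots,\ \sum_{i\in C_s}a_{ik}\Big),\qquad k=k_1,\dots,k_s .$$

Clearly $P$ is a nonzero polynomial in the $a_{ik}$, $i\neq k$. The factors with $s=1$ are nonzero exactly when each coordinate hypersurface has distinct principal curvatures.

We shall prove the following.

*For each $n\ge4$ there is a nonzero polynomial $Q$, with integer coefficients, in finitely many variables $u_{\mu\nu}$ $(\mu,\nu\ge1)$, with this property. Let $Q_{jm}$ be its value at $u_{\mu\nu}=\partial_j^\mu\partial_m^\nu(h_j-h_m)$. Then every diagonal metric with diagonal Ricci tensor satisfies*

$$P\,\Big(\prod_{j<m}Q_{jm}\Big)\,S^i_{kl}=0\qquad\text{for all distinct }i,k,l. \tag{4}$$

*In particular its Riemann tensor is diagonal wherever $P$ and the $Q_{jm}$ are nonzero.*

The idea is that high derivatives along one coordinate plane obey a linear system in the remaining variables. The systems of two planes with no index in common constrain each other, and a count shows that the constraints leave only the solutions belonging to diagonal curvature.

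*Reduction to algebra.* Let $\mathcal R$ be the polynomial ring over $\mathbb Q$ in the symbols $\partial^\alpha h_i$, with its derivations $\partial_1,\dots,\partial_n$. Let $I$ be the ideal generated by the expressions (2) and all their derivatives. Fix one $S=S^i_{kl}$ and consider the products

$$P^bS^c\prod_{j<m}q_{jm},\qquad b,c\ge0,$$

where $q_{jm}$ is any nonzero polynomial in the $\partial_j^\mu\partial_m^\nu(h_j-h_m)$, $\mu,\nu\ge1$. It suffices to show that one of these products lies in $I$. Indeed, it then vanishes on every metric with diagonal Ricci tensor. For $Q$ we take the product of the $q_{jm}$ that arise for the finitely many $S$, written in the variables $u_{\mu\nu}$ and with denominators cleared.

Suppose that no such product lies in $I$. The products form a multiplicative set, so some prime ideal $\mathfrak p\supset I$ contains none of them. Let $\mathfrak q$ consist of the $F$ with $\partial^\alpha F\in\mathfrak p$ for all $\alpha$. Then $I\subset\mathfrak q\subset\mathfrak p$, and $\mathfrak q$ is stable under differentiation. It is prime, being the kernel of the Taylor homomorphism $F\mapsto\sum\partial^\alpha F\,x^\alpha/\alpha!$ into the domain $(\mathcal R/\mathfrak p)[[x]]$.

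The fraction field $K$ of $\mathcal R/\mathfrak q$ therefore carries commuting derivations $\partial_k$. In $K$:

- all $R_{jk}$ with $j\ne k$ vanish;
- $P\ne0$ and $S\ne0$;
- for each pair $j,m$, the elements $\partial_j^\mu\partial_m^\nu(h_j-h_m)$, $\mu,\nu\ge1$, are algebraically independent over $\mathbb Q$.

*The rest of the proof takes place in $K$.* We shall reach the contradiction $S=0$.

*The highest derivatives along a plane.* We treat the pair $\{1,2\}$. Everything said about it applies to any other pair. Put

$$T=\{3,\dots,n\},\qquad f=h_1-h_2,\qquad r_k=\partial_kf=a_{1k}-a_{2k}\quad(k\in T).$$

Note that $r_k\ne0$, since it is a factor of $P$. Fix $\mu,\nu\ge1$ and set

$$U_i=\partial_1^\mu\partial_2^\nu h_i,\qquad p=U_1-U_2,\qquad y_k=2U_k-U_1-U_2\quad(k\in T).$$

Call $\partial^\alpha h_i$ *lower* if $\alpha_1\le\mu$, $\alpha_2\le\nu$ and $(\alpha_1,\alpha_2)\ne(\mu,\nu)$. Call $(\alpha_3,\dots,\alpha_n)$ its *transverse index*. Multi-indices are compared entry by entry, and $e_k$ denotes a unit multi-index. The sign $\equiv$ means equality up to a polynomial in lower derivatives. Below, $k$ and $l$ are distinct elements of $T$, and $T'=T\setminus\{k,l\}$.

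Applying $\partial_1^{\mu-1}\partial_2^{\nu-1}$ to $R_{12}=0$ gives

$$\sum_{k\in T}U_k\equiv0. \tag{5}$$

Applying $\partial_1^\mu\partial_2^{\nu-1}$ to $R_{2k}=0$ gives

$$\sum_{i\ne2,k}\big[\partial_kU_i+(a_{ik}-a_{2k})U_i-a_{ik}U_k\big]\equiv0 .$$

Let $Z_k=\sum_{i\in T\setminus\{k\}}a_{ik}(y_i-y_k)$. By (5), this equation and its counterpart from $R_{1k}=0$ become

$$\partial_k(p-y_k)+r_k(p-y_k)+Z_k\equiv0,\qquad -\partial_k(p+y_k)+r_k(p+y_k)+Z_k\equiv0 .$$

Their difference and their sum give

$$\partial_kp\equiv r_ky_k, \tag{6}$$

$$\partial_ky_k\equiv r_kp+Z_k. \tag{7}$$

From (6) and $\partial_l\partial_kp=\partial_k\partial_lp$ we get

$$r_k\partial_ly_k-r_l\partial_ky_l\equiv-(\partial_k\partial_lf)(y_k-y_l). \tag{8}$$

Next apply $\partial_1^\mu\partial_2^\nu$ to $R_{kl}=0$:

$$(\partial_k\partial_l-a_{kl}\partial_k-a_{lk}\partial_l)\sum_{i\ne k,l}U_i+\sum_{i\ne k,l}\big[a_{il}\partial_k(U_i-U_l)+a_{ik}\partial_l(U_i-U_k)\big]\equiv0 .$$

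By (5), $\sum_{i\ne k,l}U_i\equiv-(y_k+y_l)/2$. Twice this equation is therefore

$$\Big[-\partial_k\partial_ly_l+a_{kl}\partial_k(y_k+y_l)+r_l\partial_kp-(a_{1l}+a_{2l})\partial_ky_l+\sum_{i\in T'}a_{il}\partial_k(y_i-y_l)\Big]+\big[k\leftrightarrow l\big]\equiv0 .$$

Substitute (7) for $\partial_ly_l$ in the first term, and likewise in the second bracket. The terms $r_l\partial_kp$ and the displayed sum over $T'$ cancel. With $w_{kl}=2a_{kl}-a_{1l}-a_{2l}$ we are left with

$$w_{lk}\partial_ly_k+w_{kl}\partial_ky_l\equiv2(\partial_k\partial_lf)\,p+\big(\partial_k\partial_l(h_k-h_l)\big)(y_k-y_l)+\sum_{i\in T'}(\partial_k\partial_lh_i)(2y_i-y_k-y_l). \tag{9}$$

The omitted lower derivatives have transverse index $0$ in (5), at most $e_k$ in (6) and (7), and at most $e_k+e_l$ in (8) and (9). The displayed coefficients do not depend on $(\mu,\nu)$. We also record two identities that follow from (1) and (3):

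$$r_kw_{kl}+r_lw_{lk}=2D^{12}_{kl},\qquad S^1_{kl}-S^2_{kl}=\partial_k\partial_lf-D^{12}_{kl}. \tag{10}$$

*Elimination of transverse derivatives.* Let $B$ be a transverse multi-index with all entries at least 1. *For $\gamma\le B$, equations (6)–(9) and their derivatives express $\partial^\gamma p$ and $\partial^\gamma y_k$ as linear combinations of $p,y_3,\dots,y_n$ plus a remainder. The coefficients are rational in the $\partial^\alpha h_i$ with $\alpha_1=\alpha_2=0$ and transverse index at most $B$. The remainder is rational in the lower derivatives with transverse index at most $B$.*

We use induction on $|\gamma|$, and may assume $\gamma\neq0$. For $\partial^\gamma p$, differentiate (6). For $\partial^\gamma y_k$ with $\gamma_k\ge1$, differentiate (7). If $\gamma_k=0$, choose $l$ with $\gamma_l\ge1$ and apply $\partial^{\gamma-e_l}$ to (8) and (9). All transverse indices that occur are at most $\gamma+e_k\le B$. The only unknowns of order $|\gamma|$ are $\partial^\gamma y_k$ and $\partial^{\gamma+e_k-e_l}y_l$. By (10) the determinant of this pair of equations is $2D^{12}_{kl}\ne0$, so we can solve for them. This completes the induction.

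*Negligible expressions.* Now regard the $U_i$ as formal symbols. Consider finite sums $L=\sum c_{i\gamma}\partial^\gamma U_i$, with $c_{i\gamma}\in K$ and $\gamma$ transverse. Let $L(\mu,\nu)\in K$ be the value of $L$ at $U_i=\partial_1^\mu\partial_2^\nu h_i$. Let $F_M(\mu,\nu)$ be the subfield of $K$ generated by the lower derivatives whose transverse entries are all at most $M$.

Call $L$ *negligible* if there are an integer $M$ and a finite set $X\subset K$ such that

$$L(\mu,\nu)\in F_M(\mu,\nu)(X)\qquad\text{for all }\mu,\nu\ge2 .$$

Sums and $K$-multiples of negligible expressions are negligible. So are their derivatives $\partial_kL$ for $k\in T$: replace $M$ by $M+1$ and $X$ by $X\cup\partial_kX$.

Let $N_{12}$ be the $K$-vector space of all expressions modulo the negligible ones. The operators $\partial_k$, $k\in T$, act on it and obey the Leibniz rule. Equations (5)–(9) are equalities in $N_{12}$, so the elimination above holds there with no remainder.

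*The element $p$ is not zero in $N_{12}$.* Otherwise (6) would give $y_k=0$ for all $k$. Choose $M\ge1$ and $X$ that serve for $p$ and all the $y_k$, and let $B=(M,\dots,M)$. By the elimination and (5), each $\partial^\alpha h_i$ with $\alpha_1,\alpha_2\ge2$ and transverse index at most $B$ lies in $F_M(\alpha_1,\alpha_2)(X)$.

Now fix an integer $\Lambda$, and consider the derivatives with $\alpha_1,\alpha_2\le\Lambda$ and transverse index at most $B$. By induction on $\alpha_1+\alpha_2$, they all lie in the field generated by $X$ and by those among them with $\min(\alpha_1,\alpha_2)\le1$. This field has at most

$$|X|+4n(\Lambda+1)(M+1)^{n-2}$$

generators. But it contains the $\Lambda^2$ algebraically independent elements $\partial_1^\mu\partial_2^\nu f$, $1\le\mu,\nu\le\Lambda$. That is impossible for large $\Lambda$.

*Interaction of two planes.* Say that $\{1,2\}$ *separates* a pair $\{k,l\}\subset T$ if $U_k\ne U_l$ in $N_{12}$, or equivalently $y_k\ne y_l$. The same definition is made for every pair in place of $\{1,2\}$.

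*If $\{1,2\}$ separates $\{k,l\}$, then $\{k,l\}$ does not separate $\{1,2\}$, but it does separate some other pair.*

To see this, choose a $K$-linear map $\varphi:N_{12}\to K$ with $\varphi(y_k-y_l)=1$. Let $X$ consist of $\varphi(p)$ and the $\varphi(y_i)$. Write $U'_i$ and $F'_M$ for the symbols and fields belonging to the pair $\{k,l\}$. For $\mu,\nu\ge2$, apply $\partial_k^{\mu-1}\partial_l^{\nu-1}$ to (8) and (9) in $N_{12}$, expand by the Leibniz rule, and apply $\varphi$.

The derivatives $\partial^\gamma p$ and $\partial^\gamma y_i$ that occur have $\gamma\le\mu e_k+\nu e_l$, with equality excluded. Eliminate each of them using the multi-index $B$ with entries $\max(\gamma_i,1)$. Since $\mu,\nu\geq 2$, we still have $(B_k,B_l)\le(\mu,\nu)$ with equality excluded. Hence their images under $\varphi$ lie in $F'_1(\mu,\nu)(X)$.

The differentiated coefficients lie in the same field, with one exception. This occurs when all the derivatives fall on a coefficient on the right side of (8) or (9), which produces $\partial_k^\mu\partial_l^\nu h_i$. The exceptional terms therefore form negligible expressions for the pair $\{k,l\}$. In $N_{kl}$ this says

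$$U'_1-U'_2=0,$$

$$2\varphi(p)(U'_1-U'_2)+(U'_k-U'_l)+\sum_{i\in T'}\varphi(2y_i-y_k-y_l)\,U'_i=0. \tag{11}$$

The first relation is the first assertion. Suppose that $\{k,l\}$ separated no pair. Then the $U'_i$ with $i\ne k,l$ would all be equal, hence zero by (5). Relation (11) would give $U'_k-U'_l=0$. This is impossible, because $U'_k-U'_l$ is the element $p$ of $N_{kl}$.

*A pair that separates some pair separates more than half of the pairs disjoint from it.* Divide $T$ into classes, putting $k$ and $l$ together when $y_k=y_l$ in $N_{12}$. Write $y_C$ for the common value on the class $C$, and suppose there are $s\ge2$ classes.

If $k$ and $l$ lie in the same class $C$, then $\partial_ly_k=\partial_ly_l$ and $\partial_ky_l=\partial_ky_k$. Equations (7) and (8) give

$$r_k(r_lp+Z_l)=r_l(r_kp+Z_k).$$

Thus $z=Z_k/r_k$ is the same for all $k\in C$. In other words,

$$r_kz=\sum_{C'\ne C}\Big(\sum_{i\in C'}a_{ik}\Big)(y_{C'}-y_C)\qquad(k\in C).$$

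If $|C|\ge s$, take $s$ of these equations. They form a homogeneous linear system for $z$ and the $s-1$ differences $y_{C'}-y_C$. Up to sign its determinant is a factor of $P$, so the differences would vanish, which they do not. Therefore

$$|C|\le s-1\le n-2-|C|,$$

and every class has at most $(n-2)/2$ elements. Each $k\in T$ is thus separated from at least $(n-2)/2$ of the other $n-3$ elements of $T$, which is more than half.

*No pair separates any pair.* Let $\mathcal A$ be the set of pairs that separate some pair, and suppose it is not empty. Each pair is disjoint from $d=\binom{n-2}{2}$ pairs. Draw an arrow from each member of $\mathcal A$ to each pair that it separates. By the last paragraph there are more than $d|\mathcal A|/2$ arrows.

By the interaction of two planes, every arrow ends in $\mathcal A$, and no two arrows are opposite. So the number of arrows is at most the number of ways to choose two disjoint members of $\mathcal A$. That number is at most $d|\mathcal A|/2$, a contradiction.

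*End of the proof.* All the $y_k$ are now equal in $N_{12}$. Then $Z_k=0$, and (7) gives $\partial_ly_k=\partial_ly_l=r_lp$. Equation (9) reduces to

$$(r_lw_{lk}+r_kw_{kl})\,p=2(\partial_k\partial_lf)\,p .$$

By (10) this is $(S^1_{kl}-S^2_{kl})\,p=0$. Since $p\ne0$, we have $S^1_{kl}=S^2_{kl}$ in $K$.

The same holds for every pair in place of $\{1,2\}$, so $S^i_{kl}$ does not depend on $i$. By (2) the sum over $i$ is zero. Hence every $S^i_{kl}$ vanishes in $K$, contrary to $S\ne0$. This proves (4).

## Application to the Goursat problem

Fix the signs of the $g_{ii}$. By *Goursat data* we mean smooth values of each $h_i$, near the origin, on the $n-1$ coordinate planes that contain the $x_i$-axis. The values must agree on that axis. The data thus consist of $n(n-1)$ functions of two variables.

The values of $P$ and the $Q_{jm}$ at the origin depend only on finitely many Taylor coefficients of the data, and their arguments can be assigned independently. Call the data *generic* if these values are all nonzero. This is an open and dense condition. It holds, for example, whenever those arguments are algebraically independent over $\mathbb Q$.

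*For generic Goursat data there is exactly one germ of a diagonal metric with diagonal Ricci tensor. Its Riemann tensor is diagonal.*

Put $H_i=e^{h_i}$ and $\beta_{ij}=\partial_iH_j/H_i$. Then $\partial_k\beta_{ij}-\beta_{ik}\beta_{kj}=(H_j/H_i)S^j_{ik}$, so diagonality of the Riemann tensor is the system

$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad \partial_iH_j=\beta_{ij}H_i\qquad(i,j,k\text{ distinct}). \tag{12}$$

Its integrability conditions hold identically. By Darboux's theorem ([3]; see [4] for a proof in all dimensions), it has a unique local solution with each $\beta_{ij}$ prescribed on the $(x_i,x_j)$-plane and each $H_j$ prescribed on the $x_j$-axis.

The Goursat data supply these values. On the $(x_i,x_j)$-plane, the resulting $H_i,H_j$ and the prescribed ones solve the same linear equations with the same values on the axes, so they agree. This proves existence, since (2) then vanishes. Conversely, by (4), any metric with diagonal Ricci tensor and the given generic data satisfies (12) near the origin. This proves uniqueness.

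Some genericity is necessary. The metric

$$dx_1^2+dx_2^2+e^{2(x_1+x_2)}dx_3^2+e^{2(x_1-x_2)}dx_4^2$$

has diagonal Ricci tensor, although $S^3_{12}=-S^4_{12}=1$. Adding flat directions gives such an example in every dimension $n\ge4$. Here $P=0$, as it is whenever a coordinate is ignorable.

The condition $P\ne0$ alone is not enough. Take $n=5$, with indices modulo 5, and let $h_i=\sum_{k\ne i}c_{i-k}x_k$, where

$$c_1=\sigma+\kappa,\qquad c_2=1-\sigma,\qquad c_3=-1-\sigma,\qquad c_4=\sigma-\kappa .$$

By cyclic symmetry only the pairs $\{0,1\}$ and $\{0,2\}$ need checking. Equation (2) gives

$$-R_{01}=\sigma^2-2\kappa^2+2\kappa-1,\qquad -R_{02}=\sigma^2-\kappa^2-2\kappa-2 .$$

Both vanish for $\kappa=2+\sqrt5$ and $\sigma=(15+6\sqrt5)^{1/2}$. To the nearest integer,

$$(S^2_{01},S^3_{01},S^4_{01})=(-128,\,76,\,52),\qquad (S^1_{02},S^3_{02},S^4_{02})=(76,\,-59,\,-17),$$

so the Riemann tensor is not diagonal.

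It remains to check that $P\ne0$. The entries of each triple are distinct, so by (10) no $D^{jm}_{kl}$ vanishes. The $c_i$ are distinct, which settles the determinants with $s=1$. Those with $s=2$ have absolute values close to $62,124,28$ for $\{k_1,k_2\}=\{0,1\}$, and close to $60,141,115$ for $\{0,2\}$. Larger $s$ does not occur when $n=5$. Hence the factors $Q_{jm}$ cannot be omitted from (4) in general.

The polynomial $P$ is explicit, but the proof gives only the existence of $Q$. The metrics with nongeneric data, which include those covered by the criteria of [1], are not classified here.

Formula (1) and system (12) are classical [3, 5]. Metrics satisfying (12) are the spaces of diagonal curvature that arise in the theory of semi-Hamiltonian systems, where the count of $n(n-1)$ functions of two variables is well known [6, 7]. What is new here is that the Ricci equations alone generically force (12).

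Diagonality of the Ricci tensor has otherwise been studied in special classes. Eisenhart [5] identified it with Robertson's condition for Stäckel metrics. Rajaratnam and McLenaghan [8] classified the orthogonally separable metrics of diagonal curvature. Krishnan [9] treated the analogous question for invariant frames on homogeneous spaces. The passage to the field $K$ and the comparison of transcendence degrees are standard methods of differential algebra [10].
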